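\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\Eff{\Lambda_{\mathrm{eff}}}
\def\Nef{\mathrm{Nef}}
\def\vol{\mathrm{Vol}}
\def\Hilb{\mathrm{Hilb}}
\def\Supp{\mathrm{Supp}}
\def\Spec{\mathrm{Spec}}
\def\Gal{\mathrm{Gal}}

\title[Finitely many covers]{Finitely many covers account for the geometric exceptional set in Manin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

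\begin{document}

\begin{abstract}
We show that the maps which are geometrically incompatible with Manin's Conjecture factor, away from a closed subset, through finitely many such maps. One finite list serves over all extensions of the ground field, and for a big and nef polarization its total degree is bounded in terms of the dimension. Nefness can be weakened to a klt condition, so the geometric exceptional set is thin for every big divisor on a smooth variety of Fano type. The log canonical analogue is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a number field $F$, and let $L$ be a big $\bQ$-divisor on $X$. Where Manin's Conjecture \cite{BM90} applies, the number of rational points of $L$-height at most $B$ outside an exceptional set should grow like $cB^{a(X,L)}(\log B)^{b(F,X,L)-1}$. Here
\[
a(X,L)=\min\{t\in\bR \mid K_X+tL\in\Eff(X)\},
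\]
and $b(F,X,L)$ is the codimension of the smallest supported face of the pseudo-effective cone $\Eff(X)$ that contains $K_X+a(X,L)L$. The exceptional set may have to be Zariski dense \cite{BT96}. Peyre \cite{Pey03} proposed that it is \emph{thin}, that is, covered by the images of the rational points under finitely many maps that are generically finite onto their images and have no rational section.

Let $f:Y\to X$ be generically finite onto its image, with $Y$ smooth, projective, geometrically integral and of positive dimension. We call $f$ \emph{breaking} if $f^*L$ is not big or if
\[
(a(Y,f^*L),b(F,Y,f^*L))>(a(X,L),b(F,X,L))
\]
lexicographically. The exceptional set ought to contain $f(Y(F))$ for all such $f$, so one wants to know that the union of these sets is thin.

Lehmann and Tanimoto conjectured this for big and nef $L$ \cite[Conjecture 1.1]{LT17}. Building on \cite{HTT15}, \cite{LTT18} and \cite{HJ17}, they treated subvarieties when $L$ is big and semiample, $\rho(X)=\rho(\overline X)$ and $K_X+a(X,L)L$ is rigid \cite[Theorem 1.5]{LT17}. Sengupta \cite{Sen21} proved finiteness of adjoint rigid covers, and Lehmann, Sengupta and Tanimoto then proved the conjecture \cite[Theorem 1.4]{LST22}.

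Two problems remained. The first is nefness, which excludes the anticanonical height on many toric and log Fano varieties. It cannot simply be dropped: a recent example of Lehmann and Tanimoto \cite{LT26} is a rational threefold with $-K_X$ big on which the breaking maps contribute a set that is not thin. The second concerns the structure of the set. It is observed in \cite[Section 1.1]{LST22} that thinness would follow if every breaking map factored through one of finitely many breaking maps. What is proved there is a factorization after a base change of the Iitaka fibration of $Y$, and through the possibly infinitely many twists of a finite list of maps. We address both problems.

\subsection{Beyond nef divisors}

The results hold over any field $F$ of characteristic $0$.

\begin{defi}\label{defi:klt}
Let $0<\epsilon\le1$. The pair $(X,L)$ is of \emph{$\epsilon$-lc type} if there are a birational morphism $\pi:X'\to X_{\overline F}$ from a smooth projective variety and effective $\bR$-divisors $\Delta$ and $N$ on $X'$ such that
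\[
a(X,L)\,\pi^*L\equiv\Delta+N,
\]
the pair $(X',\Delta)$ is $\epsilon$-lc, $\Delta$ is big, and $K_{X'}+\Delta$ is pseudo-effective. It is of \emph{klt type} if this holds for some $\epsilon>0$.
\end{defi}

\begin{exam}\label{exam:classes}
The following pairs are of klt type.
\begin{enumerate}
\item $X$ is geometrically uniruled and $L$ is big and nef. There is a divisor $E\geq0$ with $L-\delta E$ ample for all small $\delta>0$, so we may take $N=0$ and $\epsilon=1/2$.
\item More generally, $a(X,L)>0$ and $a(X,L)L$ is numerically equivalent to a klt boundary.
\item $X$ is of Fano type, meaning that $-K_X\equiv\Delta$ for a big klt boundary $\Delta$, and $L$ is \emph{any} big $\bQ$-divisor. Indeed, the pseudo-effective class $K_X+a(X,L)L$ contains an effective divisor $N$ by \cite[Corollary 1.3.2]{BCHM}.
\end{enumerate}
\end{exam}

\begin{theo}\label{theo:main}
Let $X$ be a smooth projective geometrically integral variety of dimension $n$ over $F$, and let $L$ be a big $\bQ$-divisor such that $(X,L)$ is of $\epsilon$-lc type. There are a proper closed subset $V\subset X$ and finitely many generically finite surjections $f_i:Y_i\to X$ from smooth projective $F$-varieties with the following properties.
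\begin{enumerate}
\item For every field extension $F'/F$, every breaking map $f:Y\to X_{F'}$ whose image is not contained in $V_{F'}$ factors rationally through a component of some $(Y_i)_{F'}$ which is itself breaking.
\item $\sum_i\deg f_i\leq c(n,\epsilon)$, a constant depending only on $n$ and $\epsilon$.
\end{enumerate}
In particular, the union of the sets $f(Y(F'))$ over all breaking maps is thin in $X(F')$.
\end{theo}

The threefold of \cite{LT26} satisfies Definition \ref{defi:klt} with $\epsilon=0$, so klt cannot be replaced by log canonical (Example \ref{exam:lc}). The constant must depend on $\epsilon$, already for surfaces (Example \ref{exam:eps}). Our proof does not give an explicit value for it.

\subsection{Nef divisors}

For nef $L$ we can dispense with both $V$ and $\epsilon$.

\begin{theo}\label{theo:nef}
Suppose that $X$ is geometrically uniruled and that $L$ is big and nef. There are finitely many breaking maps $f_i:Y_i\to X$ such that every breaking map $f:Y\to X$ factors rationally through one of them. Consequently
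\[
\bigcup_{f\ \mathrm{breaking}}f(Y(F))=\bigcup_i f_i(Y_i(F)).
\]
The sum of the degrees of the dominant $f_i$ is bounded in terms of $\dim X$ alone.
\end{theo}

Gao \cite{Gao26} recently constructed an explicit list of this kind for the dominant breaking maps that arise from a del Pezzo fibration on a Fano threefold.

\subsection{Faces}

Both theorems follow from a statement about the cone
\[
\cF(Y)=\{\alpha\in\Nef_1(Y)\mid (K_Y+a(X,L)f^*L)\cdot\alpha=0\},
\]
which is used systematically in \cite{LST22}. When $a(Y,f^*L)=a(X,L)$ we also put $d(Y)=\dim Y-\kappa(K_Y+a(X,L)f^*L)$.

\begin{theo}\label{theo:faces}
Let $(X,L)$ be of $\epsilon$-lc type. There are a proper closed subset $V\subset X$ and generically finite surjections $Y_i\to X$ from smooth projective $F$-varieties, of total degree at most $c(n,\epsilon)$, with the following property. Let $Y$ be a smooth projective geometrically integral variety of positive dimension over an extension $F'/F$. Let $f:Y\to X_{F'}$ be generically finite onto an image that is not contained in $V_{F'}$. Then $f^*L$ is big and $a(Y,f^*L)\leq a(X,L)$. If equality holds, there are a component $Y'$ of some $(Y_i)_{F'}$ and a rational map $g:Y\dashrightarrow Y'$ over $X_{F'}$ such that
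\begin{enumerate}
\item $a(Y',L)=a(X,L)$, and $g_*$ maps $\cF(Y)$ injectively into $\cF(Y')$;
\item $b(F',Y,L)\leq b(F',Y',L)$, and if these are equal then $d(Y')\leq d(Y)$.
\end{enumerate}
\end{theo}

\begin{rema}\label{rema:equal}
Some maps with the same $a$- and $b$-invariants as $X$ are also removed in \cite[Section 5]{LST22}. Call $f$ \emph{exceptional} if it is breaking, or if the invariants agree and either $d(Y)<d(X)$ or $f_*$ is not injective on $\cF(Y)$. Theorems \ref{theo:main} and \ref{theo:nef} remain true with ``exceptional'' in place of ``breaking'', and we prove both versions together. When $K_X+a(X,L)L$ is rigid, this covers the resolutions of proper subvarieties with the same invariants as $X$, the borderline case in \cite[Theorem 1.5]{LT17}.
\end{rema}

As in \cite{LTT18}, \cite{HJ17}, \cite{LT17} and \cite{LST22}, we pass to the fibers of an Iitaka fibration and use boundedness of Fano varieties \cite{Bir21}. Three further steps are needed. First, we truncate the pullback of $\Delta$ so that it stays $\epsilon$-lc. Second, we show that the branch locus of an adjoint rigid cover cannot move. Sengupta's proof of this uses nefness; we instead lift vector fields to a minimal model. The starting point is the observation, used in \cite[Proposition 4.14]{LT17}, that the ramification of a covering family lies in the rigid adjoint divisor. Third, we replace the twists of a family by its quotients, which are finite in number, and show that the face survives in the quotient.

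Section \ref{sec:invariants} sets up the geometric invariants, and Section \ref{sec:prelim} contains what we need from the minimal model program. In Section \ref{sec:families} we construct finitely many families containing the adjoint rigid maps, and in Section \ref{sec:uniform} we bound their degrees. Section \ref{sec:twists} deals with twists and proves the theorems above. The two examples are in Section \ref{sec:examples}.

\section{Geometric invariants}\label{sec:invariants}

All fields have characteristic $0$. Varieties are integral but need not be geometrically integral. We fix a smooth projective geometrically integral $F$-variety $X$ of dimension $n$ and a big $\bQ$-divisor $L$, and we write $a=a(X,L)$. For pairs of klt type $a$ is a positive rational number (Lemma \ref{lemm:normalform}). Pullbacks of $L$ are often denoted by $L$. A divisor is \emph{$\bQ$-effective} if it is $\bQ$-linearly equivalent to an effective $\bQ$-divisor.

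\subsection{Test maps}

\begin{defi}
A \emph{test map} over an extension $F'/F$ is a morphism $f:Y\to X_{F'}$, generically finite onto its image, from a smooth projective geometrically integral $F'$-variety of positive dimension. We also write $f$ for the composite $Y\to X$, and we put
\[
M_Y=K_Y+af^*L.
\]
The test map \emph{lies in} $V\subset X$ if $f(Y)\subset V$. It is \emph{generic} if $Y\to X$ is dominant, and \emph{adjoint rigid} if $\kappa(M_Y)=0$.
\end{defi}

A generic test map need not dominate $X_{F'}$. The typical example is the generic fiber of a family that covers $X$. The invariants $a$, $b$ and $d$ do not change when $Y$ is replaced by a higher smooth model (see \cite[Propositions 2.7 and 2.10]{HTT15}). If a smooth projective variety is not geometrically integral, we may view it over its field of constants; this changes neither $N^1$ nor any cone in it.

\subsection{Faces}

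We regard $N_1(Y)$ as the dual of $N^1(Y)$, and $\Nef_1(Y)$ as the dual cone of $\Eff(Y)$. If $M_Y$ is pseudo-effective, we put $\cF(Y)=\Nef_1(Y)\cap M_Y^\perp$. This cone is nonzero exactly when $M_Y$ is not big.

A morphism $g$ from $Y$ to a projective variety $Z$ over a subfield of $F'$ induces $g^*:N^1(Z)\to N^1(Y)$, and we denote the dual map by $g_*$. Averaging divisors over their conjugates shows that pushforward identifies the Galois invariant elements of $\cF(Y_{\overline{F'}})$ with $\cF(Y)$.

\begin{lemm}\label{lemm:covers}
Let $\pi:Y'\to Y$ be a generically finite surjection of smooth projective varieties over $X$, and suppose that $M_Y$ is pseudo-effective.
\begin{enumerate}
\item $M_{Y'}$ is pseudo-effective and $\pi_*\cF(Y')\subset\cF(Y)$.
\item Suppose that the extension of function fields is Galois and that its group $\Lambda$ acts regularly on $Y'$. Then $\pi_*$ is injective on $\cF(Y')^\Lambda$.
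\item If $\pi$ is birational, then $\pi_*:\cF(Y')\to\cF(Y)$ is bijective.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $M_{Y'}=\pi^*M_Y+R$, where the ramification divisor $R$ is effective and contains every $\pi$-exceptional divisor. So any $\beta\in\cF(Y')$ vanishes on $\pi^*M_Y$ and on the exceptional divisors. This gives (1). In (2), for any divisor $Q$ on $Y'$ the difference $\pi^*\pi_*Q-\sum_{\gamma\in\Lambda}\gamma^*Q$ is exceptional. For invariant $\beta$ we get $|\Lambda|\,(Q\cdot\beta)=\pi_*Q\cdot\pi_*\beta$, so $\pi_*\beta$ determines $\beta$. In (3), injectivity follows from (2), and $\alpha\in\cF(Y)$ is the image of the class $Q\mapsto\pi_*Q\cdot\alpha$.
\end{proof}

By (3), we can define $g_*$ on $\cF(Y)$ for a rational map $g$ by resolving its indeterminacy.

\section{Preliminaries}\label{sec:prelim}

\subsection{The minimal model program}

\begin{theo}[\cite{BCHM}]\label{theo:bchm}
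Let $Y$ be a smooth projective variety and let $\Theta$ be a big $\bR$-divisor such that $(Y,\Theta)$ is klt and $K_Y+\Theta$ is pseudo-effective.
\begin{enumerate}
\item $K_Y+\Theta$ is $\bR$-linearly equivalent to an effective divisor. It is $\bQ$-effective if $\Theta$ is a $\bQ$-divisor.
\item Near $K_Y+\Theta$ the cone $\Eff(Y)$ is defined by finitely many rational linear inequalities.
\item Over an algebraically closed field, $(Y,\Theta)$ has a $\bQ$-factorial log terminal model on which the log canonical divisor is semiample.
\end{enumerate}
\end{theo}

These are Theorem D, Corollary 1.1.5, and Theorem 1.2 with Corollary 3.9.2 of \cite{BCHM}. To apply Corollary 1.1.5, one first arranges that $\Theta$ contains small multiples of general ample divisors spanning $N^1(Y)$. This also shows that every divisor whose class is close to $K_Y+\Theta$ is again the log canonical divisor of a big klt boundary. Parts (1) and (2) descend from the algebraic closure.

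\begin{lemm}\label{lemm:model}
Let $G$ be a smooth projective variety of dimension at most $n$ over an algebraically closed field. Let $\Theta$ be a big $\bQ$-divisor such that $(G,\Theta)$ is $\epsilon$-lc and $\kappa(K_G+\Theta)=0$. Let $P$ be the support of the effective divisor $\bQ$-linearly equivalent to $K_G+\Theta$. There is a birational contraction $\phi:G\dashrightarrow G'$ to a $\bQ$-factorial projective variety which contracts exactly the components of $P$, such that $(G',\phi_*\Theta)$ is $\epsilon$-lc and $K_{G'}+\phi_*\Theta\sim_\bQ0$. The variety $G$ is rationally connected, and $\vol(-K_{G'})$ and $\rho(G')$ are bounded in terms of $n$ and $\epsilon$.
\end{lemm}

\begin{proof}
Let $\phi$ be a log terminal model. Its log canonical divisor is semiample of Iitaka dimension $0$, hence $\bQ$-linearly trivial, so $P$ is contracted. The discrepancy of a contracted divisor strictly increases, so such a divisor occurs in $P$. By \cite[Corollary 1.2]{Bir21}, the projective varieties of a given dimension that carry a big $\epsilon$-lc boundary $\Theta'$ with $K+\Theta'\sim_\bR0$ form a bounded family. This gives the bounds, which are independent of the field by the Lefschetz principle. Finally $G'$ is of Fano type, so it is rationally connected \cite{Zha06}.
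\end{proof}

\subsection{Divisors of klt type}

We may replace $X$ by a higher smooth model. Indeed, a test map that does not lie in the image of the exceptional locus lifts after a blow-up of its source. It is also harmless to rename the constant in Definition \ref{defi:klt} as $2\epsilon$.

\begin{lemm}\label{lemm:normalform}
Suppose that $(X,L)$ is of $2\epsilon$-lc type. Then $a$ is a positive rational number. After replacing $X$ by a higher smooth model over $F$, there are $\bQ$-divisors $A$, $\Delta$, $N$ such that
\begin{equation}\label{eq:normal}
\begin{gathered}
aL=A+\Delta+N,\qquad A\text{ is ample},\qquad \Delta,N\geq0,\qquad K_X+\Delta+A\in\Eff(X),\\
\Delta\text{ has simple normal crossing support and coefficients less than }1-\epsilon.
\end{gathered}
\end{equation}
\end{lemm}

\begin{proof}
As $aL$ is big, $a>0$. On $X'$ the given big boundary is numerically equivalent to $A_0+\Delta_0$, where $A_0$ is ample and $(X',\Delta_0)$ is $\frac32\epsilon$-lc. Choose a smooth model of $X$ over $F$ whose base change has a morphism $\mu$ to $X'$, and on which the exceptional divisors and all conjugates of $\mu^*\Delta_0$ together have simple normal crossings. Let $\Delta_1$ be the positive part of the crepant pullback of $\Delta_0$. Then $K+\Delta_1+\mu^*A_0$ is pseudo-effective, and $\Delta_1\leq\mu^*\Delta_0$ because $X'$ is smooth. Subtract a small effective exceptional divisor from $\mu^*A_0$ to make it ample, and add this divisor to $\Delta_1$. Averaging over conjugates, we obtain \eqref{eq:normal} over $F$, with $\bR$-divisors and up to numerical equivalence.

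By Theorem \ref{theo:bchm}(1), $K_X+\Delta+A\equiv E\geq0$. Now let a real number $t$ and the nonzero coefficients of $\Delta$, $N$ and $E$ vary, subject to $K_X+tL\equiv E+N$. This defines a rational affine space. Near the given point the coefficients stay positive, those of $\Delta$ stay below $1-\epsilon$, and $tL-\Delta-N$ stays ample. Hence $t\geq a$ near this point, so the affine function $t$ is constantly equal to $a$. A nearby rational point gives the result, with $A=aL-\Delta-N$.
\end{proof}

From now on we assume \eqref{eq:normal}, and we write $\Sigma=\Delta_{\mathrm{red}}$.

\subsection{The truncated adjoint divisor}

A test map $f:Y\to X$ is \emph{prepared} if it does not lie in $\Supp(\Delta+N)$ and $\Sigma_Y=(f^*\Sigma)_{\mathrm{red}}$ has simple normal crossings. Then $f^*L$ is big. Taking the minimum coefficient by coefficient, we define
\[
\Delta_Y=\min\{f^*\Delta,(1-\epsilon)\Sigma_Y\},\qquad D_Y=K_Y+\Delta_Y+f^*A.
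\]
The pair $(Y,\Delta_Y)$ is $\epsilon$-lc and $f^*A$ is big and semiample. By Bertini's theorem, $D_Y+tf^*A$ is equivalent to the log canonical divisor of a big $\epsilon$-lc boundary for each $t\geq0$. We have $M_Y=D_Y+N_Y$ with $N_Y\geq0$. The divisor $D_X=K_X+\Delta+A$ is $\bQ$-effective.

\begin{lemm}\label{lemm:trunc}
Let $f:Y\to X$ be prepared.
\begin{enumerate}
\item If $\pi:Y'\to Y$ is birational and $Y'$ is prepared, then $D_{Y'}-\pi^*D_Y$ is effective and exceptional.
\item $D_Y\geq \bigl(K_Y+\Sigma_Y-f^*(K_X+\Sigma)\bigr)+f^*D_X$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The crepant pullback of $\Delta_Y$ has coefficients at most $1-\epsilon$. It is bounded by $\pi^*\Delta_Y\le\pi^*f^*\Delta$ since $Y$ is smooth. So it is at most $\Delta_{Y'}$. Moreover $\pi_*\Delta_{Y'}=\Delta_Y$.

(2) The claim is that $\Delta_Y+f^*(\Sigma-\Delta)\geq\Sigma_Y$. Consider a component of $\Sigma_Y$. If $\Delta_Y$ agrees with $f^*\Delta$ along it, the left side has the coefficient of $f^*\Sigma$, which is at least $1$. Otherwise $\Delta_Y$ has coefficient $1-\epsilon$, and $f^*(\Sigma-\Delta)\geq\epsilon f^*\Sigma$.
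\end{proof}

\begin{lemm}\label{lemm:iitaka}
Let $Y$ be a prepared test map over $F'$ such that $D_Y$ is pseudo-effective and $M_Y$ is not big. Then $a(Y,L)=a$, and the following hold.
\begin{enumerate}
\item $\cF(Y)$ is a rational polyhedral cone of dimension $b(F',Y,L)$.
\item If a divisor $Q$ vanishes on $\cF(Y)$, then $\kappa(Q)\leq\kappa(M_Y)$.
\item Pass to a higher model on which the Iitaka fibration $q:Y\to T$ of $M_Y$ is a morphism. Its generic fiber $G$ is a test map over $F'(T)$ of dimension $d(Y)$ with $\kappa(M_G)=\kappa(D_G)=0$, and pushforward is a bijection $\cF(G)\to\cF(Y)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The equality $a(Y,L)=a$ is clear, and $D_Y$ is $\bQ$-effective by Theorem \ref{theo:bchm}. For small rational $\delta>0$, Theorem \ref{theo:bchm} also applies to $M'=D_Y+\delta N_Y$. Both $M_Y-M'$ and $M'-\delta M_Y$ are $\bQ$-effective. So $M_Y$ and $M'$ have the same Iitaka dimension and vanish on the same nef classes.

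Near $M'$ the cone $\Eff(Y)$ is defined by finitely many rational inequalities $\alpha_k\geq0$ with $M'\cdot\alpha_k=0$, and the $\alpha_k$ generate $\cF(Y)$. The smallest supported face containing $M_Y$ is $\Eff(Y)\cap\cF(Y)^\perp$, and it contains a neighborhood of $M'$ in $\cF(Y)^\perp$. This proves (1). In (2), the divisor $M'-\delta'Q$ is therefore pseudo-effective for small rational $\delta'>0$. It is $\bQ$-effective by Theorem \ref{theo:bchm}(1), which proves (2).

For (3), the standard properties of the Iitaka fibration say that $G$ is geometrically integral, that $\kappa(M_G)=0$, and that $M_Y-q^*A_T$ is $\bQ$-effective for some ample $\bQ$-divisor $A_T$. As $D_G=D_Y|_G$ is $\bQ$-effective and at most $M_G$, we have $\kappa(D_G)=0$. The restriction $N^1(Y)\to N^1(G)$ is surjective and preserves effective classes, so $\cF(G)$ injects into $\cF(Y)$. Conversely, any $\alpha\in\cF(Y)$ vanishes on $q^*A_T$, and hence on each prime divisor that does not dominate $T$. It thus defines a homomorphism $\mathrm{Pic}(G)\to\bR$ that is nonnegative on effective divisors and zero on $M_G$. Since $G$ is geometrically rationally connected by Lemma \ref{lemm:model}, we have $\mathrm{Pic}(G)_\bR=N^1(G)$. So $\alpha$ comes from $\cF(G)$.
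\end{proof}

\section{Families of varieties}\label{sec:families}

This section uses only \eqref{eq:normal} and the rationality of $a$. It does not use that $K_X+aL$ lies on the boundary of $\Eff(X)$. We fix $m$ such that $H=mA$ is very ample.

\subsection{Boundedness}

Call a prepared test map $f:G\to X$ over an algebraically closed field $\Omega$ \emph{small} if $\kappa(D_G+tf^*A)=0$ for some rational $t\geq0$. By Lemma \ref{lemm:trunc}(1), this does not depend on the prepared model.

\begin{prop}\label{prop:bounded}
There is a constant $C$ such that every small test map $G$ is birational over $X_\Omega$ to a subvariety of $(X\times\bP^1)_\Omega$ of degree at most $C$ with respect to $H\boxtimes\cO(1)$.
\end{prop}

\begin{proof}
Let $d=\dim G$. Apply Lemma \ref{lemm:model} to a boundary $\Theta\sim_\bQ\Delta_G+(1+t)f^*A$. Both $-K_{G'}$ and $-K_{G'}-\phi_*f^*A$ are $\bQ$-effective, so
\[
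\vol(K_G+(d+2)f^*H)\leq\vol\bigl((d+2)\phi_*f^*H\bigr)\leq(m(d+2))^d\,\vol(-K_{G'}).
\]
The right side is bounded by a constant $C$.

By Koll\'ar's vanishing theorem \cite[Theorem 2.1]{Kol86}, the sheaves $f_*\omega_G\otimes\cO(jH)$ have no higher cohomology for $j>0$. Their support has dimension $d$, so $f_*\omega_G\otimes\cO((d+1)H)$ is $0$-regular and hence globally generated. The sections of $K_G+(d+1)f^*H$ therefore take arbitrary values on a general fiber of $f$. Let $u$ be a ratio of two sections that takes distinct finite values on this fiber. Then $(f,u):G\dashrightarrow(X\times\bP^1)_\Omega$ is birational onto its image. The degree of the image is at most $\vol(K_G+(d+2)f^*H)$.
\end{proof}

\subsection{Rigidity}

The next result says that a covering family of adjoint rigid maps of dimension $d$ has only $n-d$ birational moduli. It controls the images and the branch loci at once.

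\begin{prop}\label{prop:rigid}
Let $\Omega/F$ be algebraically closed of finite transcendence degree, and let $f:G\to X$ be a prepared generic test map over $\Omega$ of dimension $d$.
\begin{enumerate}
\item The divisors $K_G-f^*K_X$ and $D_G$ are $\bQ$-effective.
\item If $\kappa(D_G)=0$, then $G$ is birational over $X_\Omega$ to the base change of a test map defined over a subfield $\Omega_0\subset\Omega$ of transcendence degree at most $n-d$ over $F$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the Jacobian.} Let $\mathfrak d=\mathrm{Der}_F(\Omega)$, a vector space over $\Omega$ of dimension $s=\mathrm{trdeg}(\Omega/F)$. Let $\cT$ be the sheaf of $F$-linear derivations of $\cO_G$ that preserve the ideal of $\Sigma_G$. If we spread $(G,\Sigma_G)$ out over a smooth $F$-variety whose function field has algebraic closure $\Omega$, then $\cT$ is the pullback of the logarithmic tangent bundle of the total space. So we have an exact sequence of vector bundles and a differential
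\[
0\to T_G(-\log\Sigma_G)\to\cT\to\mathfrak d\otimes_\Omega\cO_G\to0,\qquad df:\cT\to f^*T_X(-\log\Sigma).
\]
At the generic point, $df$ is surjective because $G$ is generic, and it is injective on $T_G$ because $G\to X_\Omega$ is generically finite onto its image. Choose a subspace $\mathfrak a\subset\mathfrak d$ of dimension $n-d$ such that $df$ is generically an isomorphism on the preimage $\cT_0\subset\cT$ of $\mathfrak a\otimes\cO_G$. The determinant of $df|_{\cT_0}$ vanishes on an effective divisor
\[
J\sim K_G+\Sigma_G-f^*(K_X+\Sigma).
\]
As $G$ is generic, $f^*D_X$ is $\bQ$-effective. By Lemma \ref{lemm:trunc}(2), so is $D_G-J$. The same argument without $\Sigma$, which works for any smooth target, shows that $K_G-f^*K_X$ is effective. This proves (1).

\emph{Step 2: vector fields.} Assume that $\kappa(D_G)=0$, and let $P$ be the support of the effective divisor $\bQ$-linearly equivalent to $D_G$. Then $\Supp(J)\subset P$. On $G\smallsetminus P$ we thus have $\cT=\cT_0\oplus\ker df$ and $\ker df\cong(\mathfrak d/\mathfrak a)\otimes\cO$. Since $\kappa(P)=0$, every regular function on $G\smallsetminus P$ is constant. Therefore $\mathfrak g=H^0(G\smallsetminus P,\ker df)$ has dimension $s-(n-d)$ and injects into $\mathfrak d$. In other words, each $\xi\in\mathfrak g$ is a derivation of $\Omega(G)$ which kills $F(X)$, is regular on $G\smallsetminus P$, and restricts to a derivation $\partial_\xi$ of $\Omega$. Let $\Omega_0\subset\Omega$ be the common kernel of the $\partial_\xi$. It is an algebraically closed field, and $\mathrm{trdeg}(\Omega/\Omega_0)\geq\dim\mathfrak g$. So $\mathrm{trdeg}(\Omega_0/F)\leq n-d$.

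Choose $x_1,\dots,x_d\in F(X)$ forming a transcendence basis of $\Omega(G)/\Omega$. Let $R$ be the integral closure of $\Omega[x]=\Omega[x_1,\dots,x_d]$ in $\Omega(G)$. We claim that $\xi(R)\subset R$ for all $\xi\in\mathfrak g$. Let $G\dashrightarrow G'$ be the contraction of $P$ given by Lemma \ref{lemm:model}. The derivation $\xi$ preserves the local ring of every prime divisor of $G'$, so it preserves $\cO_{G'}$ by normality. As $\xi(x_i)=0$, it preserves the structure sheaf of the closure of the graph of $x$ in $G'\times\mathbb A^d$. Seidenberg's theorem \cite{Sei66} says that a derivation preserving a Noetherian domain containing $\bQ$ preserves its integral closure. So $\xi$ preserves the structure sheaf of the normalization $G''$ of this graph closure. Since $G''$ is proper over $\mathbb A^d$, we have $H^0(G'',\cO)=R$, and the claim follows.

\emph{Step 3: descent.} Let $\partial_\xi$ act on polynomials over $\Omega$ through their coefficients. Call a polynomial $\Phi$ normalized if it is irreducible and has a coefficient equal to $1$. If such a $\Phi$ divides $\partial_\xi\Phi$, then $\partial_\xi\Phi$ is a constant multiple of $\Phi$, and the coefficient $1$ shows that $\partial_\xi\Phi=0$.

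By purity, the branch locus of $\Spec\,R\to\mathbb A^d_\Omega$ is a divisor. Let $\Phi$ be a normalized equation of one of its components. Then $\Phi\in\mathfrak p^2R_{\mathfrak p}$ for some prime $\mathfrak p\subset R$ over $(\Phi)$. By the Leibniz rule, $\partial_\xi\Phi=\xi(\Phi)$ lies in $\mathfrak pR_{\mathfrak p}\cap\Omega[x]=(\Phi)$. So the branch locus is defined over $\Omega_0$. In characteristic $0$ the \'etale fundamental group of a variety is unchanged by an extension of algebraically closed fields \cite[XIII, 4.6]{SGA1}. Hence the cover descends: $G$ is birational to $(G_0)_\Omega$ for an $\Omega_0$-variety $G_0$ with $x_i\in\Omega_0(G_0)$.

It remains to descend $f$. Let $u\in F(X)$ and let $\Psi(x,u)=0$ be a normalized relation over $\Omega$. Applying $\xi$ gives $(\partial_\xi\Psi)(x,u)=0$, so $\Psi$ divides $\partial_\xi\Psi$. Thus $\Psi$ has coefficients in $\Omega_0$. Since $\Omega_0(G_0)$ is algebraically closed in $\Omega(G)$, it contains $u$. So $F(X)\subset\Omega_0(G_0)$, and a suitable smooth projective model of $G_0$ is the required test map.
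\end{proof}

\subsection{Covering families}

\begin{defi}
A \emph{covering family} is a smooth projective morphism $p:\cG\to T$ of smooth $F$-varieties, together with a dominant generically finite morphism $\cG\to X$ which makes every fiber of $p$ a test map. Its \emph{degree} is the degree of $\cG\to X$. A test map over an algebraically closed field $\Omega$ is a \emph{member} of the family if it is birational over $X_\Omega$ to $\cG_\tau$ for some $\tau\in T(\Omega)$.
\end{defi}

\begin{rema}\label{rema:spread}
We will use two simple facts repeatedly.

(1) Since $\dim\cG=n$, the fibers over a proper closed subset of $T$ lie in a proper closed subset of $X$. So we may shrink $T$, make a generically finite base change, or modify $\cG$ birationally, and lose only members lying in a proper closed subset.

(2) Suppose that the geometric generic fiber of a family of test maps over an $F$-variety $S$ is a member of $\cG\to T$. Then so is every geometric fiber over a dense open subset of $S$. Indeed, the point $\tau$ and the birational map are defined over a finite extension of $F(S)$. They spread out to a morphism $S'\to T$ and a fiberwise birational map over a variety $S'$ dominating $S$.
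\end{rema}

\begin{theo}\label{theo:families}
There are a proper closed subset $V\supset\Supp(\Delta+N)$ and finitely many covering families with adjoint rigid generic fibers such that, for every prepared test map $Y$ not lying in $V$,
\begin{enumerate}
\item $D_Y$ is pseudo-effective, and hence $a(Y,L)\leq a$;
\item if $Y$ is adjoint rigid and its ground field is algebraically closed, then $Y$ is a member of one of the families.
\end{enumerate}
\end{theo}

\begin{proof}
We first find $V$ and finitely many covering families such that every small test map not lying in $V$ has $t=0$ and is a member of one of them.

The geometrically integral subvarieties of $X\times\bP^1$ of degree at most $C$ are parametrized by a subscheme of finite type of the Hilbert scheme. By Proposition \ref{prop:bounded} and Noetherian induction, it suffices to take an integral locally closed subset $S$ of this scheme and to treat the small test maps parametrized by a dense open subset of $S$. After shrinking $S$, there is a smooth projective family $\cG\to S$ that resolves the universal family fiber by fiber. If $f:\cG\to X$ is not dominant, we add the closure of its image to $V$.

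Otherwise we may assume that no fiber lies in $\Supp(\Delta+N)$, that $(f^*\Sigma)_{\mathrm{red}}$ has simple normal crossings relative to $S$, and that some geometric fiber $\cG_s$ is small. The geometric generic fiber $G$ is then a prepared generic test map, and the truncated adjoint divisors of the fibers are restrictions of a single divisor on $\cG$. By Proposition \ref{prop:rigid}(1), $D_G$ is $\bQ$-effective. By semicontinuity so is $D_{\cG_s}$. Then $D_{\cG_s}+tf^*A$ is big for $t>0$, so every small fiber has $t=0$. Semicontinuity now gives $\kappa(D_G)=0$. Spread out the test map given by Proposition \ref{prop:rigid}(2). We get a family whose total space dominates $X$ and has dimension at most $n$, so it is a covering family. It has $G$ as a member, and Remark \ref{rema:spread}(2) completes the induction.

For (1), we may assume that the ground field is algebraically closed. Suppose that $D_Y$ is not pseudo-effective, and let $t>0$ be minimal such that $D_Y+tf^*A$ is pseudo-effective. This class contains an effective $\bR$-divisor by Theorem \ref{theo:bchm}(1). Varying its coefficients as in the proof of Lemma \ref{lemm:normalform} shows that $t$ is rational. So $D_Y+tf^*A$ is $\bQ$-effective and not big. The geometric generic fiber of its Iitaka fibration is a small test map with $t>0$ that does not lie in $V$. This is a contradiction.

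For (2), the divisor $D_Y$ is $\bQ$-effective by (1), and it is at most $M_Y$. So $Y$ is small. Finally, we discard the families with no adjoint rigid member. The generic fibers of the others are adjoint rigid, by Proposition \ref{prop:rigid}(1) and semicontinuity.
\end{proof}

\section{Uniform bounds}\label{sec:uniform}

Call a finite set of covering families \emph{complete} if every generic adjoint rigid test map, over an algebraically closed field of finite transcendence degree over $F$, is a member of one of them. Any complete set can be used in Theorem \ref{theo:families}, after enlarging $V$ and discarding the families with no adjoint rigid member. To see this, apply Remark \ref{rema:spread} to the families constructed there.

\begin{prop}\label{prop:uniform}
There is a complete set of covering families whose total degree is bounded in terms of $n$ and $\epsilon$.
\end{prop}

\begin{proof}
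The statement does not depend on the smooth model of $X$. For a generic test map $f:G\to X$ we have
\begin{equation}\label{eq:relative}
M_G=(K_G-f^*K_X)+f^*M_X,
\end{equation}
and the first term is effective by Step 1 of Proposition \ref{prop:rigid}.

\emph{Step 1: reduction to $\kappa(M_X)=0$.} Pass to a model on which the Iitaka fibration $q:X\to T$ of $M_X$ is a morphism. By \eqref{eq:relative}, a generic adjoint rigid $G$ over $\Omega$ maps to a single point of $T_\Omega$, and this point lies over the generic point $\eta$ of $T$. So $G$ is a generic adjoint rigid test map for $X_\eta$ over $F(T)$. Covering families of $X_\eta$ spread out to covering families of $X$ of the same degree. We may therefore replace $X$ by $X_\eta$ and $F$ by $F(T)$. Now $M_X\sim_\bQ E\geq0$ with $\kappa(E)=0$; put $P=\Supp(E)$. As in the proof of Lemma \ref{lemm:iitaka}, there is a big $\frac\epsilon2$-lc boundary $\Theta$ such that $K_X+\Theta$ is $\bQ$-linearly equivalent to an effective divisor with support $P$.

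\emph{Step 2: a Fano model.} Let $X_{\overline F}\dashrightarrow X_1$ be the contraction of $P$ given by Lemma \ref{lemm:model}. As $X_1$ is of Fano type, the big divisor $-K_{X_1}$ has a finitely generated section ring \cite[Corollary 1.3.2]{BCHM}. Its ample model is the base change of
\[
Z=\mathrm{Proj}\bigoplus_{k\geq0}H^0(X\smallsetminus P,-kK_X),
\]
which is birational to $X$ over $F$. The divisor $-K_Z$ is ample. The contraction $X_1\dashrightarrow Z_{\overline F}$ is crepant for the pushforward of $\Theta$, so $Z$ is $\frac\epsilon2$-lc. On a common resolution, the pullback of $-K_{X_1}$ is at least that of $-K_Z$. Hence:
\begin{equation}\label{eq:discrep}
\text{every prime divisor of $X$ outside $P$ has discrepancy at most $0$ with respect to $Z$.}
\end{equation}

By \cite{Bir21} there are $k$ and $r$, depending only on $n$ and $\epsilon$, such that $-kK_Z$ embeds $Z$ in $\bP^r_F$ with bounded degree. Klt Fano varieties embedded in this way are parametrized by a constructible subset of a finite type part of $\Hilb(\bP^r_\bQ)$. By Noetherian induction, it suffices to fix a locally closed subvariety $S$ of this subset and to find a bound when $Z=Z_s$ for an $F$-point $s$ of a dense open subset of $S$. The open subset and the bound must depend only on $S$.

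\emph{Step 3: comparison with a fixed resolution.} A klt variety has only finitely many exceptional divisors of discrepancy at most $0$ \cite[Proposition 2.36]{KM98}. Take a log resolution of the generic fiber over $S$ on which all of them appear, and spread it out. After shrinking $S$, we get a smooth family of log resolutions $\mu_s:\cX_s\to Z_s$ with
\[
K_{\cX_s}+\Delta_s=\mu_s^*K_{Z_s}+E_s,
\]
where $\Delta_s$ and $E_s$ are effective and have no common component. Every divisor of discrepancy at most $0$ over $Z_s$ appears on $\cX_s$, since this condition depends only on the coefficients and on which components meet. Put $\cL_s=\Delta_s-\mu_s^*K_{Z_s}$.

If $Z=Z_s$, replace $X$ by a model that dominates $\cX_s$. The new exceptional divisors belong to $P$, so \eqref{eq:discrep} persists. Every prime divisor of $X$ outside $P$ is therefore a divisor on $\cX_s$ and is not a component of $E_s$. So $K_X+\cL_s$ is $\bQ$-linearly equivalent to an effective divisor supported in $P$. By \eqref{eq:relative}, a generic test map $G$ with $\kappa(M_G)=0$ also has $\kappa(K_G+\cL_s)=0$.

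\emph{Step 4: the total space.} Extend the family to a smooth projective variety $\cX$ with a morphism to $\bP^r\times\overline S$, where $\overline S$ is a projective closure of $S$. We arrange that the closure $\Delta_\cX$ of the divisors $\Delta_s$ has simple normal crossings. Put
\[
\cL=\tfrac1k\cO(1)+Q+\Delta_\cX,
\]
where $Q$ is the pullback of a sufficiently ample divisor on $\overline S$. The restriction of $K_\cX+\cL$ to $\cX_s$ is equivalent to $E_s$. So $K_\cX+\cL$ is not big, and it is the sum of a $\bQ$-effective divisor and the pullback of an ample divisor on $\overline S$. Since $\frac1k\cO(1)+Q$ is big and nef, $(\cX,\cL)$ is of klt type over its field of constants, with $a(\cX,\cL)=1$.

Apply Theorem \ref{theo:families} to get a closed set $\mathcal V\subsetneq\cX$ and families $\cG_j\to T_j$. As in Step 1, after shrinking $T_j$ the map $\cG_j\to\overline S$ factors through $T_j$. Shrink $S$ so that each $T_j$ is smooth over it, no $\cX_s$ lies in $\mathcal V$, and each $\cX_s$ meets an open set over which all the maps $\cG_j\to\cX$ are finite \'etale.

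A test map $G$ as at the end of Step 3 is an adjoint rigid test map for $(\cX,\cL)$ that does not lie in $\mathcal V$. So it is birational to a fiber of some $(\cG_j)_s\to(T_j)_s$. The components of these families that dominate $\cX_s$ therefore give a complete set for $X$. Its total degree is at most $\sum_j\deg(\cG_j\to\cX)$, which depends only on $S$.
\end{proof}

\section{Twists and thin sets}\label{sec:twists}

\subsection{Quotients of a covering family}

A test map that becomes a member of a covering family over the algebraic closure need not map to the family over its own ground field. We show that it maps to one of finitely many quotients, and that its face is not contracted.

\begin{prop}\label{prop:twists}
Let $\cG\to T$ be a covering family of degree $e$ whose generic fiber is adjoint rigid of dimension $d$. There are a proper closed subset $V'\subset X$, generically finite surjections $Y_i\to X$ from smooth projective $F$-varieties, and surjections $h_i:Y_i\to W$ onto a projective variety of dimension $n-d$, with the following properties. The total degree of the $Y_i$ is bounded in terms of $n$, $\epsilon$ and $e$. If $G$ is a test map over a field $F_1$, not lying in $V'$, such that $G_{\overline{F_1}}$ is a member of the family, then there is a rational map $g:G\dashrightarrow Y_i$ over $X$, for some $i$, such that
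\begin{enumerate}
\item $h_i\circ g$ factors through $\Spec\,F_1$;
\item $g_*$ is injective on $\cF(G)$;
\item for each field $F\subset F'\subset F_1$, the induced map from $G$ to a component $Y'$ of $(Y_i)_{F'}$ sends $\cF(G)$ into $\cF(Y')$.
\end{enumerate}
\end{prop}

\begin{proof}
We modify the family as in Remark \ref{rema:spread}(1), and take $V'$ to contain all the members that are lost.

\emph{Step 1: a base change.} After shrinking $T$, the images of the fibers form a flat family of geometrically integral subvarieties of $X$. Let $W$ be the closure of the image of $T\to\Hilb(X)$, and let $\cZ\subset X\times W$ be the universal family. The map $\cG\to X$ factors through the dominant map $\cG\to\cZ$. So $\dim W=n-d$, and $F(T)$ has degree at most $e$ over $k=F(W)$. Choose a smooth dense open subset $\cZ^\circ\subset\cZ$ whose preimage $\cG^\circ$ is finite \'etale over it, and put $I=\cG^\circ\times_{\cZ^\circ}\cG^\circ$. The generic fiber $I_k$ of $I\to W$ has at most $e^2$ geometric components.

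Let $\overline\eta$ be a geometric generic point of $T$. Apply Lemma \ref{lemm:model} to the truncated adjoint divisor of a prepared model of $\cG_{\overline\eta}$. The classes in $\cF(\cG_{\overline\eta})$ vanish on the contracted divisors, so the dimension of this cone is at most $\rho(G')$ and is bounded. The cone is rational, and the absolute Galois group of $F(T)$ acts on it through a finite group. The order of this group is bounded, by Minkowski's theorem on finite groups of rational matrices.

We can thus find a Galois extension $k'/k$ of bounded degree, containing $F(T)$, such that all geometric components of $I_k$ are defined over $k'$ and the absolute Galois group of $k'$ acts trivially on $\cF(\cG_{\overline\eta})$. Base change the family to a model of $k'$, and shrink $\cZ^\circ$. The new $I_k$ is open and closed in the base change of the old one to $k'\otimes_kk'$, and this algebra is a product of copies of $k'$. So we may assume:
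\begin{equation}\label{eq:split}
\text{each component of $I$ has geometrically irreducible generic fiber over $T$,}
\end{equation}
where $I$ maps to $T$ through the first factor.

\emph{Step 2: the quotients.} Let $\Gamma=\mathrm{Aut}(\cG^\circ/\cZ^\circ)$. For each subgroup $\Lambda\subset\Gamma$, choose a smooth projective model $Y_\Lambda$ of $\cG^\circ/\Lambda$ with a morphism to $\cZ$, and hence to $X$ and to $W$. These are the $Y_i$. Their number and degrees are bounded, because the degree of $\cG\to X$ is.

Choose a $\Gamma$-equivariant smooth projective model $\overline\cG$ of $\cG^\circ$ with morphisms $\pi_\Lambda:\overline\cG\to Y_\Lambda$ and with a morphism to a projective model of $T$. Choose a dense open $T^\circ\subset T$ such that, over $T^\circ$, the family $\overline\cG$ is smooth and fiberwise birational to both $\cG$ and $\cG^\circ$, and the components of $I$ have geometrically irreducible fibers.

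\emph{Step 3: faces of fibers.} We claim that for each geometric point $\tau$ of $T^\circ$, pushforward maps $\cF(\overline\cG_\tau)$ injectively into $\cF(\overline\cG)$. The generic fiber is rationally connected, so all fibers have $H^1(\cO)=H^2(\cO)=0$, and the specialization map $N^1(\overline\cG_{\overline\eta})\to N^1(\overline\cG_\tau)$ is an isomorphism. It preserves effective classes, so its dual embeds $\cF(\overline\cG_\tau)$ in $\cF(\overline\cG_{\overline\eta})$. The Galois action on the latter is trivial, so it equals $\cF(\overline\cG_\eta)$. This in turn injects into $\cF(\overline\cG)$, since restriction of divisors to the generic fiber is surjective and preserves effective classes. The composite is the pushforward, which proves the claim.

\emph{Step 4: descent.} Let $G$ be as in the statement and put $\Omega=\overline{F_1}$. There are a point $\tau\in T^\circ(\Omega)$ and a map $j:G_\Omega\dashrightarrow\overline\cG$ over $X$ which identifies $G_\Omega$ birationally with $\overline\cG_\tau$. Replacing $G$ by a higher model over $F_1$, we may assume that $j$ is a morphism. The composite $G_\Omega\to\cZ\subset X\times W$ is $(f,w)$, where $w$ is the Hilbert point of the image of $G_\Omega$ in $X_\Omega$. This point is defined over $F_1$, so the composite is invariant under $\Gal(\Omega/F_1)$.

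Let $\sigma$ be an automorphism of the scheme $G_\Omega$ coming from $\Gal(\Omega/F_1)$. Then $(j,j\circ\sigma)$ is a rational map from $G_\Omega$ to a component $I'$ of $I$. It gives a rational section of the finite \'etale cover $I'_\tau\to\cG^\circ_\tau$. This cover is irreducible by the choice of $T^\circ$, so it has degree one. Hence $I'\to\cG^\circ$ has degree one, and $I'$ is the graph of an element $\gamma_\sigma\in\Gamma$. We have shown that
\[
j\circ\sigma=\gamma_\sigma\circ j .
\]
This equation determines $\gamma_\sigma$, as $\Gamma$ acts freely on $\cG^\circ$. The $\gamma_\sigma$ therefore form a subgroup $\Lambda$. The map $\pi_\Lambda\circ j$ is Galois invariant, so it descends to a map $g:G\to Y_\Lambda$ over $X$. Its composite with $Y_\Lambda\to W$ is $w$, which gives (1).

Let $\alpha\in\cF(G)$, and let $\overline\alpha\in\cF(G_\Omega)$ be the corresponding Galois invariant class. The class $\beta=j_*\overline\alpha$ lies in $\cF(\overline\cG)$ and determines $\alpha$, by Step 3. It is $\Lambda$-invariant, because $\gamma_{\sigma*}\beta=j_*\sigma_*\overline\alpha=\beta$. By Lemma \ref{lemm:covers}(2), $\beta$ is determined by $\pi_{\Lambda*}\beta=g_*\alpha$. This gives (2).

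For (3), note that $j$ lifts to a component $\cG'$ of $\overline\cG_{F'}$, and identifies $G_\Omega$ birationally with a geometric fiber of $\cG'$ over $T^\circ_{F'}$. By semicontinuity, effective divisors on $\cG'$ restrict to effective classes on this fiber. So $\overline\alpha$ pushes forward into $\cF(\cG')$, and then into $\cF(Y')$ by Lemma \ref{lemm:covers}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:faces}]
Take the families of Theorem \ref{theo:families}, with total degree bounded as in Proposition \ref{prop:uniform}. Apply Proposition \ref{prop:twists} to each of them. Let the $Y_i$ be all the resulting covers, and let $V$ be the union of all the closed sets that have occurred.

Let $Y$ be a test map over $F'$ that does not lie in $V$. We may assume that it is prepared. Then $f^*L$ is big, $D_Y$ is pseudo-effective, and $a(Y,L)\leq a$. Suppose that equality holds. Let $G$ be the generic fiber of the Iitaka fibration of $M_Y$, defined over $F_1\supset F'$. By Lemma \ref{lemm:iitaka}(3), it is adjoint rigid of dimension $d(Y)$, and $\cF(G)=\cF(Y)$. By Theorem \ref{theo:families}(2), Proposition \ref{prop:twists} applies to $G$. As $G$ and $Y$ have the same function field, we get a map $g:Y\dashrightarrow Y'$ over $X_{F'}$ to a component of some $(Y_i)_{F'}$. This component is geometrically integral because $Y$ is.

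The map $g_*$ sends $\cF(Y)$ into $\cF(Y')$. It is injective there, since its composite with $N_1(Y')\to N_1(Y_i)$ is injective. In particular $\cF(Y')\neq0$, so $a(Y',L)=a$. Lemma \ref{lemm:iitaka}(1), applied to prepared models of $Y$ and $Y'$, gives the inequality of $b$-invariants.

If the $b$-invariants agree, then $g_*\cF(Y)$ and $\cF(Y')$ have the same span. Let $Q$ be the pullback to $Y'$ of an ample divisor on $W$. It vanishes on $g_*\cF(Y)$ by Proposition \ref{prop:twists}(1), and hence on $\cF(Y')$. Lemma \ref{lemm:iitaka}(2) gives $\kappa(M_{Y'})\geq\kappa(Q)=n-d(Y)$, that is, $d(Y')\leq d(Y)$.
\end{proof}

\subsection{Thin sets}

Let $f:Y\to X_{F'}$ and $f':Y'\to X_{F'}$ be test maps and let $g:Y\dashrightarrow Y'$ be a rational map over $X_{F'}$. Then
\begin{equation}\label{eq:LN}
f(Y(F'))\subset f'(Y'(F')).
\end{equation}
This is the Lang--Nishimura argument. A rational point $y$ of the smooth variety $Y$ is the center of a valuation with residue field $F'$, and the valuative criterion of properness gives a rational point of $Y'$ over $f(y)$.

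\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $V$ and the $Y_i$ from Theorem \ref{theo:faces}. A breaking or exceptional map $f$ that does not lie in $V$ has $a(Y,L)=a$, so it factors as $f'\circ g$ with $f':Y'\to X_{F'}$ as in that theorem. If $f$ is breaking, then so is $f'$.

Suppose that $f$ is exceptional and $f'$ is not breaking. Then $Y$, $Y'$ and $X_{F'}$ have the same $b$-invariant, and so $d(Y')\leq d(Y)$. Also, if $f_*=f'_*g_*$ is not injective on $\cF(Y)$, then $f'_*$ is not injective on $\cF(Y')$. Thus $f'$ is exceptional.

A birational map is not exceptional, so in both cases $f'$ has degree at least $2$. Thinness now follows from \eqref{eq:LN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:nef}]
We use Noetherian induction. It suffices to take a closed subvariety $X_1\subset X$ of positive dimension and to treat the breaking (respectively exceptional) maps that lie in $X_1$ but not in some fixed proper closed subset of $X_1$. Let $\widetilde X_1\to X_1$ be a resolution. We may assume that the maps in question factor rationally through $\widetilde X_1$. If there are any such maps, $\widetilde X_1$ is geometrically integral. There are three cases.

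If $L$ is not big on $\widetilde X_1$, or if $a(\widetilde X_1,L)>a$, then $\widetilde X_1\to X$ is breaking and we add it to the list.

If $a(\widetilde X_1,L)=a$, then Theorem \ref{theo:faces} applies to $(\widetilde X_1,L)$ by Example \ref{exam:classes}(1). As in the previous proof, if $f$ is breaking (respectively exceptional) for $X$, then so is the composite $Y'\to\widetilde X_1\to X$ through which it factors. We add these finitely many composites to the list.

If $a(\widetilde X_1,L)<a$, choose a positive rational number $a'$ strictly between them. Since $L$ is big and nef, $a'L$ has a decomposition \eqref{eq:normal} on a model of $\widetilde X_1$. By Theorem \ref{theo:families}(1), all test maps outside a proper closed subset have $f^*L$ big and $a(Y,L)\leq a'$. None of them is exceptional.

Dominant maps are added only when $X_1=X$, and their total degree is at most $c(n,1/2)$. The equality of the sets of rational points follows from \eqref{eq:LN}.
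\end{proof}

\section{Examples}\label{sec:examples}

\begin{exam}[The log canonical case]\label{exam:lc}
This threefold and its arithmetic are due to Lehmann and Tanimoto \cite{LT26}; we only locate it relative to Definition \ref{defi:klt}. Let $F$ be a number field, and let $S$ be the blow-up of $\bP^1\times\bP^1$ in the $16$ points of a suitable $4\times4$ grid. The strict transforms of the eight lines of the grid are disjoint, and their sum $C$ lies in $|-2K_S|$. Let $\pi:X=\bP(\cO_S\oplus\cO_S(-H))\to S$ with $H$ sufficiently ample, so that $L=-K_X$ is big. By \cite[Lemma 4.1 and the proof of Theorem 1.2]{LT26}, $X$ contains Hirzebruch surfaces $T_i$ with $a(T_i,L)>1=a(X,L)$ such that $\bigcup_iT_i(F)$ is not thin.

If $S_0$ and $S_\infty$ are the two disjoint sections of $\pi$ given by the summands, then
\[
-K_X\sim_\bQ\Delta:=S_0+S_\infty+\tfrac12\pi^*C.
\]
This is a big boundary with simple normal crossings, and $K_X+\Delta\equiv0$. So Definition \ref{defi:klt} holds with $N=0$ and $(X,\Delta)$ log canonical, while even the thinness statement of Theorem \ref{theo:main} fails.
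\end{exam}

\begin{exam}[Dependence on $\epsilon$]\label{exam:eps}
Let $p\geq17$ be prime and let $F=\bQ(\mu_p)$. Let $\mu_p$ act on $\bP^2$ with weights $(0,1,3)$, and let $Z$ be the blow-up of an orbit of $p$ rational points on a coordinate line. If $\ell$ is the strict transform of this line, then $-K_Z-c\ell$ is ample for $c$ slightly less than $1$. So $Z$ is of Fano type. The action on $Z$ is free outside three points. Hence $Z/\mu_p$ and its minimal resolution $X$ are of Fano type. Take $L=-K_X$, so that $a(X,L)=1$ and $b(F,X,L)=\rho(X)$.

The surface $Z/\mu_p$ has Picard rank $2$. Its singular points have types $\frac1p(1,3)$, $\frac1p(1,p-2)$ and $\frac1p(2,3)$, and their minimal resolutions have at most $3$, $\frac{p-1}2$ and $4$ exceptional curves. Thus
\[
b(F,X,L)\leq9+\tfrac{p-1}2<p+1=\rho(Z).
\]
Let $Y\to Z$ be a blow-up over the three fixed points that resolves $Z\dashrightarrow X$. The divisor $M_Y$ is the ramification divisor of $Y\to X$, and it is exceptional over $Z$. So $a(Y,L)=1$, and $\cF(Y)$ contains the pullback of the nef cone of $Z$. Therefore $b(F,Y,L)\geq p+1$, and $Y\to X$ is breaking.

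Since its degree $p$ is prime, every breaking cover through which it factors is birational to it. Any list as in Theorem \ref{theo:main} thus has total degree at least $p$. So no bound in terms of the dimension alone holds without nefness.
\end{exam}

\end{document}
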